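\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title[Classification of $\la(3)$-finite Coxeter groups]{Coxeter groups with finitely many elements of $\la$-value 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Coxeter groups of finite rank in which Lusztig's $\la$-function, with equal parameters, takes the value 3 only finitely often. We also prove that, in any such group of finite rank, the $\la$-value of a fully commutative element is the width of its heap. This solves two problems of Green and Xu.
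\end{abstract}

\maketitle

\section{Introduction}

Lusztig's $\la$-function attaches a non-negative integer to each element of a Coxeter group $W$, and it is constant on two-sided Kazhdan--Lusztig cells. Following Green and Xu \cite{GX1}, we call $W$ \emph{$\la(n)$-finite} if only finitely many of its elements have $\la$-value $n$, and \emph{$\la(n)$-infinite} if not. All Coxeter groups in this paper have finite rank.

An infinite group that is $\la(n)$-finite can have finite two-sided cells, and these give summands of finite rank in the asymptotic Hecke algebra; see \cite{GX1,RT}. The $\la(1)$-finite groups are known from Lusztig's description of the subregular cell \cite{L1}. Green and Xu classified the $\la(2)$-finite groups in \cite{GX1} and described their cells of $\la$-value 2 in \cite{GX2}. Their arguments depend on the fact that elements of $\la$-value 2 are fully commutative. This fails for $\la$-value 3, and they posed that case as an open problem in \cite[Section 7.3]{GX1}. We solve it here.

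Call an edge of a Coxeter diagram \emph{simple} if its weight is 3 and \emph{heavy} otherwise. Let $Y_{p,q,r}$ be the tree with simple edges that has one trivalent vertex and three arms with $p$, $q$ and $r$ further vertices. Thus $E_n=Y_{1,2,n-4}$ for $n\ge 6$, with $E_9=\tilde E_8$, while $\tilde E_6=Y_{2,2,2}$ and $\tilde E_7=Y_{1,3,3}$. An affine diagram $\tilde X_n$ always has $n+1$ vertices.

\begin{thm}\label{main}
An irreducible Coxeter group $W$ with diagram $G$ is $\la(3)$-finite exactly in the following cases:
\begin{enumerate}
\item $W$ is finite;
\item $G$ is $\tilde E_6$, or $E_n$ for some $n\ge 9$;
\item $G$ has no simple edge and no three pairwise non-adjacent vertices.
\end{enumerate}
Condition \textup{(3)} holds if and only if no element of $W$ has $\la$-value $3$.
\end{thm}

\begin{remark}
Neither of $\la(2)$-finiteness and $\la(3)$-finiteness implies the other. By \cite{GX1}, the group $\tilde E_6$ is $\la(2)$-infinite, whereas $\tilde E_7$, $\tilde F_4$ and $H_5$ are $\la(2)$-finite.
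\end{remark}

The second theorem covers disconnected diagrams.

\begin{thm}\label{reducible}
A reducible Coxeter group is $\la(3)$-finite exactly in the following cases:
\begin{enumerate}
\item each component of its diagram is of finite type or of type $E_n$;
\item its diagram has two components, each of which is either $A_2$ or a complete graph without simple edges.
\end{enumerate}
\end{thm}

We also obtain statements for all larger values. Together with the results for $n=1,2$, the first of them decides for every $n$ and $W$ whether $\{w\in W:\la(w)\le n\}$ is finite.

\begin{corollary}\label{all n}
Let $W$ be a Coxeter group with diagram $G$.
\begin{enumerate}
\item The set $\{w:\la(w)\le 3\}$ is finite if and only if each component of $G$ is of finite type or belongs to the series $E_9,E_{10},\dots$. For $n\ge 4$, the set $\{w:\la(w)\le n\}$ is finite only if $W$ is finite.
\item Let $n\ge 3$. If $G$ is connected and all its edges have weight greater than $n$, then $W$ is $\la(n)$-finite if and only if $G$ has no $n$ pairwise non-adjacent vertices.
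\end{enumerate}
\end{corollary}

The proofs use a third theorem, which answers the question in \cite[Section 7.1]{GX1}. For a fully commutative element $w$, let $n(w)$ be the largest size of an antichain in its heap.

\begin{thm}\label{a=n}
In every Coxeter group, $\la(w)=n(w)$ for all fully commutative $w$.
\end{thm}

Shi proved this for Weyl and affine Weyl groups \cite{Shi}, and Green and Xu for star reducible groups \cite{GX1}. For right-angled groups and groups with complete diagrams, cells and $\la$-values have been studied by other methods in \cite{Bel,Xi,Xie}.

The main work in the sufficiency part of Theorem \ref{main} is the series $E_n$, which we treat with the numbers game. For necessity we follow the plan of \cite{GX1}: we find enough $\la(3)$-infinite subdiagrams to exclude every diagram not in the list. Affine subdiagrams are covered by a theorem of Lusztig. For the others we give infinite families of elements, called \emph{witnesses} in \cite{GX1}, of three kinds:
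\begin{enumerate}
\item fully commutative elements;
\item elements whose reduced words admit a single braid move apart from commutations;
\item in type $H_5$, elements whose reduced words admit arbitrarily many such moves.
\end{enumerate}
In each case the difficulty is to bound $\la$ from above. The bounds, and Theorem \ref{a=n}, come from Proposition \ref{mirror}, which computes $\la(uz)$ recursively when $u$ is a suitable longest element and the product $z^{-1}uz$ is reduced. Products of this shape appear in work of Belolipetsky and Gunnells \cite{BG} as candidates for distinguished involutions. Their theorem on such products assumes an equality of $\la$-values, and it is equalities of that kind that we need to prove. We rely throughout on the boundedness theorem of Chen and Hu \cite{CH}.

Section 2 collects known results. Section 3 develops our tools and proves Theorem \ref{a=n}. The two directions of Theorem \ref{main} occupy Sections 4 and 5. Section 6 proves Theorem \ref{reducible} and Corollary \ref{all n}, and Section 7 describes what remains open.

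\section{Preliminaries}

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system with $S$ finite. Its diagram $G$ has an edge of weight $m(s,t)$ between $s$ and $t$ whenever the order $m(s,t)$ of $st$ is at least 3. Infinite weights are allowed, and subdiagrams are always induced. We write $l$ for the length, $\cL(w)$ and $\cR(w)$ for the left and right descent sets, and $W_I$ for the subgroup generated by $I\subseteq S$.

If $w=xyz$ and $l(w)=l(x)+l(y)+l(z)$, we call $x$ a \emph{prefix}, $y$ a \emph{factor} and $z$ a \emph{suffix} of $w$. A \emph{walk} is a word in which consecutive letters are adjacent in $G$.

A braid move replaces a subword $sts\cdots$ of length $m(s,t)$ by $tst\cdots$. It is a \emph{commutation} if $m(s,t)=2$ and a \emph{long move} otherwise. Words related by commutations are \emph{equivalent}. An element is \emph{fully commutative} if all its reduced words are equivalent \cite{St}. For such an element $w$, the number $n(w)$ is the largest $k$ for which some factor of $w$ is a product of $k$ distinct commuting generators. We use only this description of $n(w)$.

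\begin{prop}[Tits; {\cite[Theorem 3.3.1]{BB}}]\label{Tits}
A word is reduced if and only if no sequence of braid moves produces a subword $ss$. Any two reduced words for the same element are connected by braid moves.
\end{prop}

\subsection{The $\la$-function}
Put $\xi=v-v^{-1}$. The Hecke algebra $H$ has a $\Z[v,v^{-1}]$-basis $\{T_w\}$, with $T_s^2=1+\xi T_s$ for $s\in S$ and $T_xT_y=T_{xy}$ when $l(xy)=l(x)+l(y)$. Its Kazhdan--Lusztig basis satisfies
\[
C_w\in T_w+\sum_{y<w}v^{-1}\Z[v^{-1}]\,T_y .
\]
Write $C_xC_y=\sum_z h_{x,y,z}C_z$. Then $\la(z)=\max_{x,y}\deg h_{x,y,z}$, and $\gamma_{x,y,z^{-1}}$ denotes the coefficient of $v^{\la(z)}$ in $h_{x,y,z}$. The Kazhdan--Lusztig basis of a direct product is the tensor product of the bases of the factors, so $\la$ is additive on direct products.

\subsection{Kazhdan--Lusztig cells}
We use the preorders $\le_L$, $\le_{LR}$ and the equivalences $\sim_L$, $\sim_{LR}$ of \cite[Section 8]{LG}. In \cite[Section 15]{LG}, Lusztig derives his properties P1--P15 for equal parameters from positivity and boundedness. Positivity is proved in \cite{EW}, and boundedness in finite rank is \cite[Theorem 1.3]{CH}. We need the following facts.

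\begin{prop}[{\cite{LG}}]\label{facts}
\leavevmode
\begin{enumerate}
\item If $x\le_{LR}y$, then $\la(x)\ge\la(y)$. Also $\la(x)=\la(x^{-1})$.
\item We have $\gamma_{x,y,z}=\gamma_{y,z,x}$. If this number is nonzero, then $\la(x)=\la(y)=\la(z)$.
\item For each $w$ there is $d=d^{-1}$ such that $\gamma_{w^{-1},y,d}\ne0$ if and only if $y=w$.
\item If $x\le_L y$ and $\la(x)=\la(y)$, then $x\sim_L y$.
\item The $\la$-function of $W_I$ is the restriction of that of $W$. If $W_I$ is finite with longest element $u$, then $\la(u)=l(u)$.
\item If $x\sim_L y$ in $W_I$ and $\cL(z)\cap I=\emptyset$, then $xz\sim_L yz$ in $W$.
\end{enumerate}
\end{prop}

Parts (1)--(5) follow from P2--P4, P6--P9, P12, P14 and Proposition 13.8 of \cite{LG}. Part (6) is in Section 9 there.

If $sy>y$, then $C_{sy}$ occurs in $C_sC_y$. Hence $w\le_L y$ for every suffix $y$ of $w$, and by (1),
\begin{equation}\label{factor}
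\la(w)\ge\la(y)\quad\text{for every factor $y$ of $w$.}
\end{equation}
By (5), a diagram with an $\la(3)$-infinite subdiagram is $\la(3)$-infinite.

For affine groups we use the following theorem.

\begin{prop}[{\cite[Theorems 4.8 and 8.1]{L4}}]\label{unipotent}
The two-sided cells of an irreducible affine Weyl group with $r+1$ generators are in bijection with the unipotent classes of the complex simple group of rank $r$ and dual type. If the elements of a class have centralizers of dimension $r+2b$, then the corresponding cell has $\la$-value $b$. The cell is finite if and only if the class is distinguished.
\end{prop}

All data on unipotent classes used below can be found in \cite[Chapters 6 and 8]{CM}.

\section{Tools for bounding $\la$}

\subsection{Star operations and gaps}
We write $w\to sw$ if $s\in\cL(w)$ and $\cL(sw)\not\subseteq\cL(w)$. This is a lower star operation, and the next lemma is standard.

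\begin{lemma}\label{star}
If $w\to sw$, then $\la(w)=\la(sw)$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Take $t\in\cL(sw)\setminus\cL(w)$. Since $w$ covers $sw$ in the Bruhat order, we have $\mu(sw,w)=1$, so $C_{sw}$ occurs in $C_tC_w$ by \cite[Theorem 6.6]{LG}. Thus $sw\le_L w\le_L sw$.
\end{proof}

We will check that words are reduced with a reformulation of Stembridge's heap criterion \cite{St}. An \emph{$s$-gap} of a word is a pair of consecutive occurrences of $s$. Its \emph{content} consists of the occurrences between them of generators adjacent to $s$. A gap is \emph{empty} if its content has no letter and \emph{thin} if its content has exactly one.

Commutations do not change contents. A word equivalent to one containing $ss$ therefore has an empty gap. Likewise, suppose occurrences $q_1,\dots,q_m$ can be brought together by commutations for a long move. Then each pair $(q_i,q_{i+2})$ is a thin gap with content $q_{i+1}$. We call any alternating sequence of occurrences with this property a \emph{run}. So a long move for $\{s,t\}$ requires a run of length $m(s,t)$ in these two letters.

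An equivalence class of words is determined by the relative order of the non-commuting letters. Hence the result of a long move depends, up to equivalence, only on the run to which it is applied.

\subsection{Degrees in cell modules}
Fix $b\ge0$. By Proposition \ref{facts}(1), the elements $C_y$ with $\la(y)\ge b$ span an ideal $H_{\ge b}$. The left module $M_b=H_{\ge b}/H_{\ge b+1}$ has a basis indexed by the elements of $\la$-value $b$. For $h\in H$, let $\delta(h)$ be the largest degree in $v$ of an entry of the matrix of $h$ on $M_b$, with $\deg0=-\infty$. Then
\[
\delta(h+h')\le\max\{\delta(h),\delta(h')\},\qquad \delta(hh')\le\delta(h)+\delta(h').
\]

\begin{lemma}\label{degree}
For every $x\in W$ we have $\delta(T_x)\le b$. If $\la(x)\ne b$, then $\delta(T_x)\le b-1$. If $\la(x)=b$, then $\delta(T_{x^{-1}}T_x)=2b$.
\end{lemma}

\begin{proof}
The $(z,y)$ entry of $C_x$ is $h_{x,y,z}$. It has degree at most $b$, and its coefficient of $v^b$ is $\gamma_{x,y,z^{-1}}$. Both statements also hold for $T_x$, because $T_x-C_x$ is a $v^{-1}\Z[v^{-1}]$-combination of Kazhdan--Lusztig basis elements. The first two claims now follow from Proposition \ref{facts}(2).

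Suppose $\la(x)=b$, and choose $d$ for $x$ as in Proposition \ref{facts}(3). Then $\la(d)=b$. The coefficient of $v^{2b}$ in the $(d,d)$ entry of $T_{x^{-1}}T_x$ is
\[
\sum_y\gamma_{x^{-1},y,d}\,\gamma_{x,d,y^{-1}}=\gamma_{x^{-1},x,d}^{\,2}\ne0. \qedhere
\]
\end{proof}

\begin{prop}\label{mirror}
Let $I\subseteq S$ be either a nonempty set of commuting generators or a simple edge, and let $u$ be the longest element of $W_I$. If $l(z^{-1}uz)=2l(z)+l(u)$, then
\[
\la(uz)=\max\bigl(\{l(u)\}\cup\{\la(suz):s\in I\}\bigr).
\]
\end{prop}

\begin{proof}
The left side is at least the right side by \eqref{factor}. So we may assume that $b=\la(uz)$ exceeds $\la(suz)$ for all $s\in I$, and we must show that $b\le l(u)$.

We claim that
\begin{equation}\label{square}
T_u^2=fT_u+\sum_{x,y\in W_I\setminus\{u\}}f_{x,y}T_xT_y
\end{equation}
for some Laurent polynomials with $\deg f=l(u)$ and $\deg f_{x,y}\le1$. If $I$ consists of commuting generators, this follows by expanding $\prod_{s\in I}(T_s^2-1)=\xi^{|I|}T_u$. If $I=\{s,t\}$ is a simple edge, direct multiplication gives
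\begin{align*}
T_u^2&=(\xi^3+\xi)T_u+\xi^2(T_{st}+T_{ts})+\xi(T_s+T_t)+1\\
&=(\xi^3+\xi)T_u+\xi T_sT_{st}+\xi T_tT_{ts}+1 .
\end{align*}

Multiply \eqref{square} by $T_{z^{-1}}$ on the left and by $T_z$ on the right. By the hypothesis on lengths, the result is
\[
T_{(uz)^{-1}}T_{uz}=fT_{z^{-1}uz}+\sum_{x,y\ne u}f_{x,y}T_{z^{-1}x}T_{yz}.
\]
For $y\ne u$, the element $yz$ is a suffix of some $suz$, so $\la(yz)<b$. Taking inverses, $\la(z^{-1}x)<b$ for $x\ne u$. Lemma \ref{degree} now gives
\[
2b\le\max\{l(u)+b,\ 1+2(b-1)\}.
\]
The second term is less than $2b$, so $b\le l(u)$.
\end{proof}

\subsection{Full commutativity}
For commuting generators, the length hypothesis can be replaced by a condition on $uz$ alone.

\begin{prop}\label{peel}
Let $w\ne1$. Suppose that $I=\cL(w)$ consists of commuting generators, with product $u$, and that every reduced word for $w$ is equivalent to one beginning with $u$. Then
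\[
\la(w)=\max\bigl(\{|I|\}\cup\{\la(sw):s\in I\}\bigr).
\]
\end{prop}

\begin{proof}
If $w\to sw$ for some $s\in I$, this follows from Lemma \ref{star} and \eqref{factor}. Assume there is no such $s$, and write $w=uz$.

Let $t\in\cL(z)$, so that $t\notin I$. If $t$ had no neighbour in $I$, it would lie in $\cL(w)$. If it had just one, say $s$, it would lie in $\cL(sw)\setminus\cL(w)$. Hence $t$ has at least two neighbours in $I$.

Consider the words $\bar z_1uz_2$, where $z_1,z_2$ are reduced words for $z$ and the bar denotes reversal. We call $\bar z_1u$ and $uz_2$ the \emph{halves} of such a word. Suppose a $t$-gap begins in $\bar z_1$ and ends in $z_2$. If $t\in\cL(z)$, its content includes two letters of $u$. If $t\notin\cL(z)$, then in each $z_i$ a neighbour of $t$ precedes the first $t$. In both cases the content has at least two letters.

The halves are reduced, so it follows that no gap is empty. A run contains at most one letter of $u$. Therefore a run of length at least 3 that met both $\bar z_1$ and $z_2$ would contain a thin gap of the kind just excluded. So every long move takes place in one half. It turns that half into another reduced word for $w^{-1}$ or $w$, and by hypothesis the whole word is then equivalent to one of the original form.

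By Proposition \ref{Tits}, the words $\bar z_1uz_2$ are reduced. Now apply Proposition \ref{mirror}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{a=n}]
We have $\la(w)\ge n(w)$ by \eqref{factor} and Proposition \ref{facts}(5). We prove the opposite inequality by induction on $l(w)$, the case $w=1$ being clear. A fully commutative element $w\ne1$ satisfies the hypotheses of Proposition \ref{peel}, and $|\cL(w)|\le n(w)$. For $s\in\cL(w)$, the element $sw$ is fully commutative, so $\la(sw)=n(sw)\le n(w)$. Hence $\la(w)\le n(w)$.
\end{proof}

\begin{corollary}\label{small}
If all edges of $G$ have weight greater than $k$, then $\la(w)=k$ if and only if $w$ is fully commutative and $n(w)=k$. For $k=2$ this applies to every Coxeter group.
\end{corollary}

\begin{proof}
If $w$ is not fully commutative, then it has as a factor the longest element of $W_{\{s,t\}}$ for some edge $\{s,t\}$. Thus $\la(w)\ge m(s,t)>k$. The remaining elements are covered by Theorem \ref{a=n}.
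\end{proof}

\section{Proof of Theorem \ref{main}: sufficiency}

\subsection{Case 1. $G$ satisfies condition (3)}
By Corollary \ref{small}, no element has $\la$-value 3. Conversely, if (3) fails, then $G$ has a subdiagram of type $A_2$ or $A_1\times A_1\times A_1$, whose longest element has $\la$-value 3. This proves the last sentence of Theorem \ref{main}.

\subsection{Case 2. $G$ is $\tilde E_6$}
In type $E_6$, the only unipotent class with centralizers of dimension 12 is $E_6(a_3)$, and it is distinguished. By Proposition \ref{unipotent}, $W$ is $\la(3)$-finite.

\subsection{Case 3. $G$ is $E_n$}
We prove a stronger statement.

\begin{prop}\label{En}
In type $E_n$, only finitely many elements have $\la$-value at most $3$.
\end{prop}

Let $n\ge9$. Label the generators so that $s_1,\dots,s_{n-1}$ form a path and $s_0$ is adjacent to $s_3$. For an integer vector $\lambda=(c_0;c_1,\dots,c_n)$, put
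\[
p_0(\lambda)=c_0-c_1-c_2-c_3,\qquad p_i(\lambda)=c_i-c_{i+1}\quad(1\le i<n).
\]
We use the classical action of $W$ in which $s_i$ exchanges $c_i$ and $c_{i+1}$ for $i\ge1$, and $s_0$ adds $p_0(\lambda)$ to each of $c_0,c_1,c_2,c_3$. Each $s_j$ negates $p_j$, adds it to $p_i$ for the neighbours $s_i$ of $s_j$, and fixes the other $p_i$. So the $p_i$ transform as in the numbers game \cite[Section 4.3]{BB}.

The vector $e=(0;0,\dots,0,-1)$ corresponds to the fundamental weight of $s_{n-1}$. Let $W'=\langle s_0,\dots,s_{n-2}\rangle$, which has type $E_{n-1}$, and let $X$ be the set of shortest representatives of the cosets $xW'$. The standard properties of a fundamental weight give the following: $X$ is closed under taking suffixes, the map $x\mapsto xe$ is injective on $X$, and
\[
\cL(x)=\{s_i:p_i(xe)<0\}\qquad(x\in X).
\]

Write $\lambda\Rightarrow\lambda'$ if $\lambda'$ is reached from $\lambda$ by a sequence of steps, each applying some $s_i$ with $p_i<0$. For $i\ge1$, such a step moves an entry to the left past a smaller one. Below, exponents denote repeated entries and trailing zeros are omitted. Put
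\[
\alpha=(2;1,0,1,0,1,0,1,0,1),\qquad \beta=(5;2,2,2,1,2,1,2,0,2).
\]
Then $p_2,p_4,p_6,p_8$ are negative on $\alpha$, and $p_0,p_4,p_6,p_8$ are negative on $\beta$. Thus, if $x\in X$ and $xe\Rightarrow\alpha$ or $xe\Rightarrow\beta$, then a suffix of $x$ has four commuting left descents, and $\la(x)\ge4$.

Let $\Lambda$ be the finite set of vectors obtained by permuting $c_1,\dots,c_n$ in
\begin{gather*}
(0;-1),\quad(1;1^2),\quad(2;1^5),\quad(3;2,1^6),\\
(4;2^3,1^5),\quad(5;2^6,1^2),\quad(6;3,2^7).
\end{gather*}
For $n=8$ the same list gives the 240 exceptional classes, which are permuted by the Weyl group of type $E_8$ \cite[Chapter IV]{Ma}.

\begin{lemma}\label{exit}
If $\lambda\in\Lambda$ and $s_0\lambda\notin\Lambda$, then $\lambda\Rightarrow\alpha$ or $\lambda\Rightarrow\beta$.
\end{lemma}

\begin{proof}
By the statement about $E_8$, at least six of $c_4,\dots,c_n$ are nonzero. Hence $c_0\ge3$. Moreover, at least two of $c_1,c_2,c_3$ vanish if $c_0=3$, and at least one vanishes if $c_0\ge4$. In each case below, the first arrow only moves entries to the left past smaller ones.

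If $c_0=3$, then two zeros precede at least five of the 1's, and
\[
\lambda\Rightarrow(3;2,1,1,0,0,1^4)\Rightarrow(2;1,0^4,1^4)\Rightarrow\alpha .
\]
If $c_0=4$, then a zero precedes a 1, and
\[
\lambda\Rightarrow(4;2^3,1^4,0,1)\Rightarrow(2;0^3,1^4,0,1)\Rightarrow\alpha .
\]
If $c_0=5$ and a zero precedes a 1, then
\[
\lambda\Rightarrow(5;2^6,1,0,1)\Rightarrow(4;1^3,2^3,1,0,1)\Rightarrow(4;2^3,1^4,0,1)\Rightarrow\alpha .
\]
If $c_0=5$ and no zero precedes a 1, then $(c_1,c_2,c_3)=(1,1,0)$, and
\[
\lambda\Rightarrow(5;1,1,0,2^6)\Rightarrow\beta .
\]
If $c_0=6$, then a zero precedes at least five of the 2's, and
\[
\lambda\Rightarrow(6;3,2,2,0,2^5)\Rightarrow(5;2,1,1,0,2^5)\Rightarrow\beta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{En}]
We first show by induction on $l(x)$ that $xe\in\Lambda$ whenever $x\in X$ and $\la(x)\le3$. This is true for $x=1$. Otherwise write $x=s_ix'$ with $x'$ shorter. Then $\la(x')\le3$, so $x'e\in\Lambda$. If $i\ge1$, then clearly $xe\in\Lambda$. If $i=0$ and $xe\notin\Lambda$, then Lemma \ref{exit} gives $\la(x')\ge4$, a contradiction.

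So only finitely many $x\in X$ have $\la(x)\le3$. Any $w$ with $\la(w)\le3$ is a product $xw'$ of factors $x\in X$ and $w'\in W'$, both of $\la$-value at most 3. The proposition follows by induction on $n$, starting from the finite group $E_8$.
\end{proof}

\section{Proof of Theorem \ref{main}: necessity}

The first four subsections give $\la(3)$-infinite diagrams, grouped by the method of proof. The fifth shows that these diagrams suffice. The exponent $k$ in a witness ranges over the positive integers.

\subsection{A lemma with unipotent class arguments}

\begin{lemma}\label{affine}
The following diagrams are $\la(3)$-infinite: $\tilde A_r$ for $r\ge2$, $\tilde B_r$ and $\tilde C_r$ for $r\ge3$, $\tilde D_r$ for $r\ge4$, $\tilde E_7$, $\tilde F_4$ and $\tilde G_2$.
\end{lemma}

\begin{proof}
Each class in the following table has centralizers of dimension $r+6$, where $r$ is the rank.
\[
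\begin{array}{c|c@{\qquad\qquad}c|c}
\text{group}&\text{Jordan type}&\text{group}&\text{Bala--Carter label}\\ \hline
SL_{r+1}&(r-1,1,1)&E_7&E_6\\
SO_{2r+1}&(2r-3,2,2)&F_4&B_3\\
Sp_{2r}&(2r-4,2,2)&G_2&A_1\\
SO_{2r}&(2r-5,3,1,1)&&
\end{array}
\]
The partitions have repeated parts and the labels name proper Levi subgroups, so none of these classes is distinguished. Apply Proposition \ref{unipotent}.
\end{proof}

\subsection{Lemmas with fully commutative witnesses}
A word with no empty gap and no long move is a reduced word for a fully commutative element. Theorem \ref{a=n} then gives its $\la$-value.

\begin{lemma}\label{heavy}
Let $n\ge2$. If $G$ is connected, has no simple edge, and has $n$ pairwise non-adjacent vertices, then $W$ is $\la(n)$-infinite.
\end{lemma}

\begin{proof}
Choose a set $I$ of $n$ pairwise non-adjacent vertices, and distinct $a,c\in I$, so that the distance from $a$ to $c$ is as small as possible. If this distance exceeded 2, we could replace $a$ by its neighbour on a shortest path to $c$. So $a$ and $c$ have a common neighbour $b$.

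Let $u$ be the product of the elements of $I$, and consider $u(bac)^k$. No gap is empty, and each $b$-gap has content $a,c$. Hence runs have length at most 3, and there is no long move. The word begins with $u$, and $I\cup\{b\}$ does not consist of commuting generators, so the $\la$-value is $n$.
\end{proof}

The witnesses in (2) and (4) below are obtained from elements of $\la$-value 2 in \cite[Section 5]{GX1} by adding a letter at a suitable starting point.

\begin{lemma}\label{fc}
The following trees are $\la(3)$-infinite, where edges are simple unless stated otherwise:
\begin{enumerate}
\item a path $a,b,c,d,e$ whose first and last edges are heavy;
\item a vertex $c$ joined to leaves $a,b,d$, with $m(c,d)=5$;
\item a path $c,d,e$ with $m(d,e)=5$ and two leaves $a,b$ joined to $c$;
\item $Y_{2,2,3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
None of the words below has an empty gap, and each begins with three commuting generators.

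(1) Take $(ace\cdot bd)^k$. Only the $a$-gaps and $e$-gaps are thin, so the longest runs are $aba$ and $ede$.

(2) Take $abd\,(cdc\cdot ab\cdot cdc\cdot bd)^k$. All $a$-gaps and $b$-gaps contain at least two $c$'s. The contents of the $c$-gaps are, periodically, $d$, $ab$, $d$, $bd$. Hence every run of length at least 3 is in the letters $c,d$ and has length at most 4.

(3) Take $abe\,(cdedc\cdot ab)^k$. The thin gaps are the first $e$-gap and the $d$-gaps with content $e$. The longest run is $eded$.

In these three cases there is no long move and the diagram has no four pairwise non-adjacent vertices, so the $\la$-value is 3.

(4) Let $c$ be the trivalent vertex, and let the arms, read outwards, be $(b,a)$, $(f,g)$ and $(d,e,h)$. Take
\[
h\,(ac\cdot bf\cdot cg\cdot df\cdot ec\cdot db)^k .
\]
Every gap has two letters in its content, so there is no long move. After the letter $h$, the word is a shuffle of two walks. They repeat the patterns $abcdedcfgfcb$ and $cfgfcbabcded$. A factor that is a product of commuting generators uses at most one letter from each walk, so the $\la$-value is 3.
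\end{proof}

\subsection{Lemmas with a single long move}

\begin{lemma}\label{tail}
Let $\{s,t\}$ be a simple edge and $y$ a word with the following properties.
\begin{enumerate}
\item[(a)] The words $sts\,y$ and $tst\,y$ have no empty gap, and their only long move is on the first three letters.
\item[(b)] We have $n(y)\le3$.
\item[(c)] Call a nontrivial prefix of $y$ \emph{special} if $m(r,s)=2$ for all its letters $r$, or if $m(r,t)=2$ for all its letters $r$. Every special prefix is a walk starting at a neighbour of $s$ or $t$.
\end{enumerate}
Then $sts\,y$ is reduced and has $\la$-value $3$.
\end{lemma}

\begin{proof}
By (a) and Proposition \ref{Tits}, the word $sts\,y$ is reduced and $y$ is fully commutative. Let $y'$ be a prefix of $y$ and put $w=sts\,y'$. Every reduced word for $w$ is equivalent to $sts\,y'$ or $tst\,y'$. We show that $\la(w)=3$ by induction on $l(y')$, the case $y'=1$ being known.

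Suppose $y'$ is special, with last letter $r$. Let $r'$ be the previous letter of the walk, or a neighbour of $r$ in $\{s,t\}$ if $y'=r$. Then $r'\in\cR(wr)\setminus\cR(w)$, so $\la(w)=\la(wr)=3$ by Lemma \ref{star}.

Suppose $y'$ is not special. Then none of the first three letters of either word can be commuted to the end. Hence $\cR(w)=\cR(y')$, a set of at most three commuting generators, and $w^{-1}$ satisfies the hypotheses of Proposition \ref{peel}. By induction $\la(wr)=3$ for all $r\in\cR(w)$, so $\la(w)=3$.
\end{proof}

\begin{lemma}\label{cycle}
If a simple edge of $G$ lies on a cycle, then $W$ is $\la(3)$-infinite.
\end{lemma}

\begin{proof}
A shortest cycle through the edge has no chords. If all its edges are simple, use Lemma \ref{affine}. Otherwise label it $v_1,\dots,v_n$ so that $\{v_1,v_2\}$ is simple and $\{v_n,v_1\}$ is heavy. Let $y=v_3\cdots v_nv_1v_2v_3\cdots$ be a walk of any length around the cycle.

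In $v_2v_1v_2\,y$, every gap after the initial one contains both neighbours of its generator. In $v_1v_2v_1\,y$ there is at most one further exception, a $v_1$-gap with content $v_n$. This gives a run of length 3 on a heavy edge, and so no long move. Since $y$ is a walk starting at a neighbour of $v_2$, Lemma \ref{tail} applies.
\end{proof}

\begin{lemma}\label{adjacent}
Suppose $G$ is connected, has a simple edge, and has two heavy edges with a common vertex. Then $W$ is $\la(3)$-infinite.
\end{lemma}

\begin{proof}
By Lemma \ref{cycle}, we may assume that no simple edge lies on a cycle. Delete the simple edges, and let $K$ be the component containing the two given heavy edges. Some simple edge $\{s,t\}$ of $G$ has $t\in K$. It lies on no cycle, so $s\notin K$ and $t$ is the only neighbour of $s$ in $K$.

There are distinct heavy edges $\{a,b\}$ and $\{b,c\}$ with $t\in\{a,b,c\}$. Let $ty$ be a segment, starting at $t$, of the periodic walk $\cdots abcbabcb\cdots$. Only the $b$-gaps of this walk are thin, so its runs have length at most 3. Passing to $sts\,y$ or $tst\,y$ creates no thin gap except the initial one. Lemma \ref{tail} applies.
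\end{proof}

\begin{lemma}\label{paths}
A path is $\la(3)$-infinite if its sequence of weights is one of
\[
(3,m)\ \text{with }7\le m\le\infty,\qquad (5,3,m)\ \text{with }m\ge4,\qquad (3,5,3).
\]
\end{lemma}

\begin{proof}
Label the vertices $a,b,c,\dots$ in order. We apply Lemma \ref{tail} to the following data, for which $n(y)=2$.
\[
\begin{array}{c|c|c|c}
\text{weights}&\{s,t\}&y&\text{special prefixes}\\ \hline
(3,m)&\{a,b\}&c\,(bcb\cdot ac)^k&c\\
(5,3,m)&\{b,c\}&a\,(bd\cdot ac)^k&a,\ d\\
(3,5,3)&\{a,b\}&c\,(bd\cdot cb\cdot ac\cdot bc)^k&c,\ cd
\end{array}
\]
The last column verifies (c). No gap is empty, so it remains to examine the thin gaps other than the initial one.

In the first row they all belong to the edge $\{b,c\}$, and no such run passes an occurrence of $a$ between two of its $b$'s. The longest run is $bcbcbc$, which starts at the third letter of $bab\,y$. Its length is less than $m$.

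In the second row, the $a$-gaps and $d$-gaps are thin. The only other thin gap is the second $b$-gap of $bcb\,y$, with content $a$. The longest runs on the two heavy edges are therefore $baba$ and $dcd$.

In the third row the thin gaps all belong to $\{b,c\}$. Every third $b$-gap contains an $a$ and every third $c$-gap contains a $d$. They are placed so that the longest runs are $bcbc$ and $cbcb$.

Thus (a) holds in each case.
\end{proof}

\subsection{A lemma with many long moves}
The diagram $H_5$ is the path with weights $(5,3,3,3)$. Its group has only finitely many fully commutative elements \cite{St}, so witnesses of the previous two kinds are not available.

\begin{lemma}\label{H5}
The diagram $H_5$ is $\la(3)$-infinite.
\end{lemma}

\begin{proof}
Name the generators $1,\dots,5$ along the path, with $m(1,2)=5$. Put
\[
u=135,\qquad Q=24\cdot13\cdot2\cdot13\cdot2\cdot13\cdot24,\qquad P=24\cdot13\cdot2\cdot13\cdot24,
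\]
and let $w_k=(uQ)^ku$ for $k\ge0$. Note that $w_k=w_k^{-1}$. We will show that $\la(w_k)=3$.

\emph{Step 1: the words $w_k$ and $w_kPw_k$ are reduced.} In these words, allow each copy of $Q$ to be replaced independently by any of
\[
Q_0=Q,\quad Q_1=24\cdot1\cdot232\cdot1\cdot2\cdot13\cdot24,\quad Q_2=24\cdot13\cdot2\cdot1\cdot232\cdot1\cdot24 .
\]
Also allow the central subword $uPu$ to be replaced by any of
\begin{align*}
P_0&=uPu,& P_1&=13\cdot212\cdot54345\cdot212\cdot13,\\
P_2&=13\cdot212\cdot35453\cdot212\cdot13,& P_3&=13\cdot212\cdot34543\cdot212\cdot13 .
\end{align*}
Here $P_1$ is equivalent to $u\cdot24\cdot1\cdot232\cdot1\cdot24\cdot u$.

In any of the resulting words, a gap that lies in no single block $uQ_iu$ or $P_j$ has at least two letters in its content. Indeed, it is a 2-gap containing $1,3$, a 4-gap containing $3,5$ or $3,3$, or a 5-gap containing $4,4$. Inside the blocks no gap is empty. The thin gaps that belong to simple edges are as follows.
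\[
\begin{array}{c|c|c|c|c|c}
uQ_0u&uQ_1u,\ uQ_2u&P_0&P_1&P_2&P_3\\ \hline
323,\ 323&232&323&232,\ 434&343,\ 545&454
\end{array}
\]
The corresponding moves are $Q_1\leftrightarrow Q_0\leftrightarrow Q_2$ and $P_0\leftrightarrow P_1\leftrightarrow P_2\leftrightarrow P_3$.

A run of length 5 in the letters $1,2$ would include a run $212$. After the letters 4 and 5 are deleted, each run $212$ appears as the middle of
\[
2\cdot13\cdot212\cdot3\cdot2\qquad\text{or}\qquad 2\cdot13\cdot212\cdot33\cdot2,
\]
or of the reverse of one of these; the outer 2 next to $13$ is missing at an end of the word. So such a run extends to length 4 at most. Our family of words is therefore closed under long moves up to equivalence, and all its members are reduced.

This also describes the reduced words of all suffixes of $w_k$ and $w_kPw_k$, so their left descent sets can be read off. We display these sets as subscripts.

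Now $\la(w_0)=3$. Assume that $w=w_k$ has $\la$-value 3.

\emph{Step 2: the element $x=232\cdot124\cdot w$ has $\la$-value $3$.} For $z=124\cdot w$, the product $z^{-1}\cdot232\cdot z=wPw$ is reduced by Step 1. We have
\begin{gather*}
(32124\,w)_{3}\to(2124\,w)_{2,4}\to(124\,w)_{1,4}\to(24\,w)_{2,4}\to(4\,w)_{1,4}\to(w)_{1,3,5},\\
(23124\,w)_{2}\to(3124\,w)_{1,3}\to(124\,w)_{1,4}.
\end{gather*}
So $32z$ and $23z$ have $\la$-value 3. Proposition \ref{mirror} with $I=\{2,3\}$ gives $\la(x)=3$.

\emph{Step 3: the element $321\cdot x$ has $\la$-value $3$.} We first work in the subgroup of type $H_3$ generated by $J=\{1,2,3\}$. Its longest element has the reduced word $(13\cdot2)^5$ \cite[Chapter V, \S6, Exercise 2]{Bou}. Put
\[
g=232123=321323=321232=g^{-1}.
\]
The product $321\cdot232\cdot123=3\cdot2\cdot13\cdot2\cdot13\cdot2\cdot3$ is a segment of $(13\cdot2)^5$, so it is reduced. Also $\la(32123)=1$, and $(21323)_2\to(1323)_{1,3}\to(323)_{2,3}$ shows that $23123=21323$ has $\la$-value 3. Hence $\la(g)=3$ by Proposition \ref{mirror}.

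Placing $121$ before the three displayed words for $g$ creates no empty gap and no new long move. Therefore
\[
(121\,g)_1\to(21\,g)_2\to(1\,g)_{1,3}\to(g)_{2,3}.
\]
Taking inverses, $g\cdot121=321\cdot232121$ has $\la$-value 3. By \eqref{factor}, so does its suffix $232121$. These two elements lie in the same left cell of $W_J$, by Proposition \ref{facts}(4).

Now $x=232121\cdot z'$, where $z'=4\cdot35\cdot(Qu)^k$ and $\cL(z')=\{4\}$. Proposition \ref{facts}(6) gives $321\cdot x\sim_L x$.

\emph{Step 4: the element $w_{k+1}$ has $\la$-value $3$.} Put $y=1321\cdot x=13\cdot2\cdot13\cdot2\cdot13\cdot24\cdot w$, so that $w_{k+1}=135\cdot24\,y$. We have
\begin{gather*}
(1\cdot24\,y)_{1,4}\to(24\,y)_{2,4}\to(4\,y)_{1,4}\to(y)_{1,3}\to(321\,x)_{2,3},\\
(13\cdot24\,y)_{1,3}\to(1\cdot24\,y)_{1,4},\qquad(15\cdot24\,y)_{1,5}\to(1\cdot24\,y)_{1,4},\\
(35\cdot24\,y)_{3,5}\to(5\cdot24\,y)_{2,5}\to(24\,y)_{2,4}.
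\end{gather*}
By Step 3, all these elements have $\la$-value 3. The product $(24\,y)^{-1}u\,(24\,y)=w_{2k+2}$ is reduced by Step 1. Proposition \ref{mirror} with $I=\{1,3,5\}$ gives $\la(w_{k+1})=3$.
\end{proof}

\subsection{Completing the classification}

\begin{prop}
If $W$ is irreducible and $\la(3)$-finite, then one of the three conditions of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
If $G$ has no simple edge, then condition (3) holds by Lemma \ref{heavy}. Assume that $G$ has a simple edge. The heavy edges are pairwise disjoint by Lemma \ref{adjacent}, so any cycle would contain a simple edge. By Lemma \ref{cycle}, $G$ is a tree. Each heavy edge meets a simple edge, so $\tilde G_2$ and Lemma \ref{paths} exclude all weights greater than 5.

Suppose there are at least two heavy edges. A closest pair is joined by a path of $j\ge1$ simple edges. If both have weight 4, we obtain $\tilde C_{j+2}$. If one has weight 5, we obtain a diagram of Lemma \ref{paths} for $j=1$, of Lemma \ref{fc}(1) for $j=2$, and of Lemma \ref{H5} for $j\ge3$. All of these are excluded, so there is at most one heavy edge.

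Suppose there is one, of weight 4. If $G$ had a branch vertex, the one nearest to this edge would give a subdiagram $\tilde B_r$. So $G$ is a path. Since it does not contain $\tilde F_4$, it has type $B$ or $F_4$.

Suppose there is one, of weight 5. A branch vertex at distance 0, 1, or at least 2 from this edge is excluded by Lemma \ref{fc}(2), Lemma \ref{fc}(3), or Lemma \ref{H5}, respectively. So $G$ is a path. It contains neither the path with weights $(3,5,3)$ nor $H_5$, and hence it is $H_3$ or $H_4$.

Suppose all edges are simple. Since $G$ contains no $\tilde D_r$, it is a path or a tree $Y_{p,q,r}$ with $p\le q\le r$. In the latter case $q\le2$, since $G$ does not contain $\tilde E_7$. If $p=1$, then $G$ has type $D$ or $E_n$. If $p=2$, then $r=2$ by Lemma \ref{fc}(4), and $G=\tilde E_6$.
\end{proof}

Together with Section 4, this proves Theorem \ref{main}.

\section{Reducible $\la(3)$-finite Coxeter groups}

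We begin with an observation. Suppose $W$ is irreducible and $\la(3)$-finite, but is neither finite nor of type $E_n$. Then $G$ is $\tilde E_6$ or has no simple edge. In the first case $W$ is $\la(2)$-infinite, by \cite{GX1} or by deleting $h$ from the witnesses of Lemma \ref{fc}(4). In the second case $G$ has an edge $\{a,b\}$ of infinite weight, or two heavy edges $\{a,b\}$ and $\{b,c\}$. The walks $(ab)^k$ or $(abcb)^k$ then show that $W$ is $\la(1)$-infinite.

\begin{proof}[Proof of Theorem \ref{reducible}]
Recall that $\la$ is additive over components. In case (1), each component has finitely many elements of $\la$-value at most 3, by Proposition \ref{En}. In case (2), Corollary \ref{small} shows that neither component has an element of $\la$-value 2, and each has finitely many of $\la$-value 3. So $W$ is $\la(3)$-finite in both cases.

Conversely, let $W$ be reducible and $\la(3)$-finite. Every component has an element of $\la$-value 1, so every component is both $\la(2)$-finite and $\la(3)$-finite. Suppose some component $G'$ is neither of finite type nor of type $E_n$. By the observation, $G'$ has no simple edge and is $\la(1)$-infinite. It is complete by Lemma \ref{heavy} with $n=2$.

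Since $G'$ is $\la(1)$-infinite, the rest of $G$ has no element of $\la$-value 2, and hence no two non-adjacent vertices. It is therefore a single complete graph. By Theorem \ref{main}, it is $A_2$ or has no simple edge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all n}]
The first claim of (1) follows from additivity, Proposition \ref{En} and the observation. For the second claim it is then enough to show that $\tilde E_8$ is $\la(4)$-infinite. In the group of type $E_8$, the class with label $E_7$ has centralizers of dimension 16 and is not distinguished, so Proposition \ref{unipotent} applies. Part (2) follows from Corollary \ref{small} and Lemma \ref{heavy}.
\end{proof}

\section{Concluding remarks}

\subsection{Enumerating elements of $\la$-value 3}
Proposition \ref{En} gives finiteness but no count. It would be useful to have a description of the cells of $\la$-value 3 in type $E_n$ as explicit as the one in \cite{GX2} for $\la$-value 2.

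\subsection{Larger $\la$-values}
We have not classified the $\la(n)$-finite groups for a single value $n\ge4$, except under the hypothesis of Corollary \ref{all n}(2). For $n=4$ one must handle the longest element of type $B_2$, which Proposition \ref{mirror} does not cover. The answer will also contain new groups. For instance, $\tilde F_4$ is $\la(4)$-finite by Proposition \ref{unipotent}, although it is $\la(3)$-infinite.

\end{document}
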